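\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[most]{tcolorbox}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbf{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cL{\mathcal{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dd{\mathrm{d}}
\newcommand\Res{\mathrm{Res}}
\newcommand\diag{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theoreme}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemme}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{hyp}{Hypothesis}

\begin{document}

\title{Scattering resonances of large quantum graphs\\ with arbitrarily many leads}
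\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ingremeau proved that the resonances of large unbalanced quantum graphs have an asymptotic distribution determined by the Benjamini-Schramm limit, provided that the proportion of vertices carrying leads goes to zero. He later conjectured that this restriction on the leads can be removed. We show that the conjecture is false, even for unbalanced graphs with an arbitrarily small positive density of leads, but that it is true for almost every choice of the edge lengths. In the latter result, balanced vertices are allowed as long as there is no removable vertex of degree two. We also obtain the optimal quantitative form of Ingremeau's theorem: if $g$ vertices of an unbalanced graph carry leads, a bounded region contains $O(g/\delta)$ resonances at distance at least $\delta$ from the real axis.
\end{abstract}

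\section{Introduction}

\subsection{Scattering resonances on quantum graphs}

An open quantum graph $\cQ$ is a finite metric graph to which half-lines, called \emph{leads}, are attached. We equip it with the Laplacian with Kirchhoff conditions. A complex number $z\neq 0$ is a \emph{resonance} if the equation $-f''=z^2f$ has a non-zero solution which satisfies these conditions and is a multiple of $e^{izx}$ on each lead. Resonances are the zeroes of a secular determinant \cite{KotSmi}, and lie in the closed lower half-plane.

For a fixed graph, their number in large disks was computed by Davies and Pushnitski \cite{DP}. It follows Weyl's law exactly when the graph is \emph{unbalanced}, meaning that no vertex carries as many leads as internal edges.

\subsection{Resonances of large quantum graphs}

We consider instead a fixed region of $\C$, and a sequence $(\cQ_N)$ of larger and larger graphs with uniformly bounded data. The object of interest is the empirical measure
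\[
\mu_{\cQ}:=\frac{1}{\cL(\cQ)}\sum_{z\in\Res(\cQ)}\delta_z,
\]
where $\cL(\cQ)$ is the total length of the internal edges.

\paragraph{Previous results, and a conjecture}
Suppose that $(\cQ_N)$ converges in the sense of Benjamini-Schramm to a limit $\PP$. When there are no leads, Anantharaman, Ingremeau, Sabri and Winn \cite{BSQG} showed that the empirical measures converge to a limit depending only on $\PP$. Ingremeau \cite{Ing} extended this to unbalanced graphs which are \emph{weakly open}, in the sense that the number $g$ of vertices carrying leads is negligible compared to the number of vertices. He also bounded by $O(g/\delta^{5/2})$ the number of resonances with $\Im z\le-\delta$ in a bounded region, and raised the question of the best exponent.

In \cite[\S 1.2]{Ing2}, he conjectured that $(\mu_{\cQ_N})$ converges vaguely to a measure depending only on $\PP$, whatever the number of leads. For unbalanced graphs, he proved convergence against integrable test functions which are holomorphic in a strip containing all the resonances. Some restriction on balanced vertices is needed in the conjecture, since a path with a lead at each end has no non-zero resonance (see the last remark of \cite[\S 3]{Ing}). The unbalanced case was left open. A related question about graphs with funnels appears in \cite{APW}.

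\paragraph{Presentation of our main results}
We attach to every Benjamini-Schramm limit $\PP$ a measure $\mu_\PP$ on $\C$ (Definition \ref{def:mu}), and prove the following.

\begin{tcolorbox}
\begin{itemize}
\item The conjecture fails for unbalanced graphs, and counterexamples exist with an arbitrarily small density of leads (Theorem \ref{th:Counter}).
\item The conjecture holds, with limit $\mu_\PP$, for almost every choice of the edge lengths. The number of leads is not required to be small. The graphs need only be unbalanced, or else have no vertex of degree two without leads (Theorem \ref{th:Random}).
\item For any convergent sequence of such graphs, a suitable modification of the lengths by $o(1)$ makes the empirical measures converge to $\mu_\PP$ (Theorem \ref{th:Reg}).
\end{itemize}
\end{tcolorbox}

The weak openness assumption of \cite{Ing} thus cannot be relaxed to a small density of leads if all lengths are allowed, and it can be dropped for typical lengths.

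\paragraph{The optimal estimate for weakly open graphs}
Theorem \ref{th:Sharp} shows that removing the leads of an unbalanced graph changes smooth sums over the resonances by $O(g)$, and replaces the bound $O(g/\delta^{5/2})$ by $O(g/\delta)$. Both estimates are optimal. They come with a formula for the sum of the widths $|\Im z|$ in any frequency window. For a fixed graph and a long window, the main term of this formula is a form of the Moldauer-Simonius relation from physics \cite{Sim}; what matters here is that the remainder is uniform.

\paragraph{Relation to other works}
The measure $\mu_\PP$ is an analogue, for a holomorphic family of operators, of the Brown measure \cite{Brown}. We reach it by Girko's method \cite{Girko}, which reduces the problem to a bound on small singular values. That a small random perturbation can restore convergence to the Brown measure is an idea of \'Sniady \cite{Sni}; see also \cite{GWZ}. These works perturb all the entries of a matrix, whereas we have only one real parameter per edge.

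The counterexample is a version of the \emph{reciprocal skin effect} of \cite{Hof}: a symmetric matrix splits into two mutually transposed chains of Hatano-Nelson type \cite{HN,GK}, whose spectrum is very sensitive to boundary conditions.

Our bound on singular values (Proposition \ref{prop:Wegner}) borrows spectral averaging from Wegner \cite{Weg}, and fractional moments from Aizenman and Molchanov \cite{AM}. For self-adjoint quantum graphs with random lengths, a Wegner estimate is proven in \cite{LPPV}. Off the real axis there is a further difficulty: changing the length of an edge does not affect a wave which travels along it in one direction and never comes back, so that averaging over one length does not bound the Green function. We show that a large Green function forces a rigid flow on the edges, and we destroy such flows by modifying a sparse set of vertices.

Finally, the proof of Theorem \ref{th:Sharp} uses the same relative determinant as \cite{Ing}, but estimates it on half-planes rather than on disks.

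\paragraph{Organisation of the paper}
Section \ref{sec:QG} contains the definitions and the precise statements. Section \ref{sec:Tools} gathers some tools. Theorems \ref{th:Sharp} and \ref{th:Counter} are proven in sections \ref{sec:Sharp} and \ref{sec:Counter}, and the two results on random lengths in section \ref{sec:Random}. These last three sections are independent of each other.

\section{Open quantum graphs and statement of the results}\label{sec:QG}

\subsection{The secular determinant}

A quantum graph $\cQ=(V,E,L,\mathbf n)$ consists of a simple graph $(V,E)$ without isolated vertices, of lengths $L_e>0$, and of numbers of leads $\mathbf n(v)\in\N\cup\{0\}$. We write $d(v)$ for the degree of $v$ in $(V,E)$, and $B$ for the set of oriented edges, or bonds. A bond $b$ has an origin $o(b)$, a reverse $\hat b$ and a length $L_b$.

Define $O:\C^V\to\C^B$ by $(Of)(b)=f(o(b))$, and set
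\[
\Lambda:=\diag(d+\mathbf n),\qquad \sigma:=2O\Lambda^{-1}O^T-\Id,\qquad (W(z)a)(b):=e^{izL_b}a(\hat b).
\]
The matrix $\sigma$ is real symmetric, with one block for each vertex. The block of $v$ acts as $\frac{d(v)-\mathbf n(v)}{d(v)+\mathbf n(v)}$ on constant vectors, and as $-1$ on their orthogonal complement. In particular, $\|\sigma\|\le1$. We put
\[
T_\cQ(z):=\Id-\sigma W(z),\qquad F_\cQ(z):=\det T_\cQ(z).
\]
Away from the origin, the resonances of a finite graph are the zeroes of $F_\cQ$ \cite[\S3.2]{Ing}. As in \cite{Ing2}, $\Res(\cQ)$ denotes the family of all the zeroes of $F_\cQ$, repeated according to their order.

\begin{rem}\label{rem:Subdiv}
If $d(v)=2$ and $\mathbf n(v)=0$, the block of $v$ is $J:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and we call $v$ \emph{removable}. Inserting such a vertex inside an edge does not change $F_\cQ$, as one sees by eliminating the two bonds issued from it. Hence, replacing each edge by a path made of $\ell$ copies of that edge turns $F_\cQ(z)$ into $F_\cQ(\ell z)$.
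\end{rem}

\subsection{Families of open quantum graphs}

We fix $D,n_0\in\N$ and $0<L_{min}\le L_{max}$. The first of the following hypotheses is always in force.

\begin{tcolorbox}
\begin{hyp}[\textbf{Bounds}]
For all $v$ and $e$, we have $d(v)\le D$, $\mathbf n(v)\le n_0$ and $L_{min}\le L_e\le L_{max}$.
\end{hyp}
\begin{hyp}[\textbf{Unbalanced}]
No vertex satisfies $\mathbf n(v)=d(v)$.
\end{hyp}
\begin{hyp}[\textbf{Reduced}]
No vertex is removable.
\end{hyp}
\end{tcolorbox}

Two quantum graphs rooted at a bond are close if large balls around the roots are isomorphic, by a map which preserves the root and $\mathbf n$, and almost preserves the lengths. The connected rooted graphs satisfying \textbf{(Bounds)}, finite or not, form a compact metric space. A sequence of finite graphs $(\cQ_N)$ \emph{converges in the sense of Benjamini-Schramm} to a probability measure $\PP$ on this space if the law of the component of a uniformly chosen root converges weakly to $\PP$ (see \cite[\S3.3]{Ing}). We then write $\cQ_N\to\PP$. Note that in this case
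\begin{equation}\label{eq:length}
\frac{2\cL(\cQ_N)}{|B_N|}\longrightarrow \ell_\PP:=\int L_{b}\,\dd\PP(\cQ,b).
\end{equation}

On an infinite graph, $T_\cQ(z)$ is a bounded operator on $\ell^2(B)$. Write $|T|=(T^*T)^{1/2}$, and let $\nu_{\PP,z}$ be the compactly supported probability measure on $[0,\infty)$ given by
\[
\int f\,\dd\nu_{\PP,z}=\int\big\langle\delta_b,f(|T_\cQ(z)|)\delta_b\big\rangle\,\dd\PP(\cQ,b).
\]

\begin{tcolorbox}
\begin{definition}\label{def:mu}
If $\PP$ is a Benjamini-Schramm limit of finite graphs, we set
\[
u_\PP(z):=\int\log s\;\dd\nu_{\PP,z}(s),\qquad \mu_\PP:=\frac{1}{\pi\ell_\PP}\Delta u_\PP .
\]
\end{definition}
\end{tcolorbox}

By Lemma \ref{lem:Potential} below, $u_\PP$ is subharmonic, so $\mu_\PP$ is a locally finite positive measure. The same lemma shows that, for closed graphs, $\mu_\PP$ is the limit of the empirical measures. It therefore extends the limit found in \cite{BSQG,Ing}, up to the convention for multiplicities at $z=0$.

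\subsection{Results for arbitrary lengths}

Let $\widetilde\cQ$ be the graph $\cQ$ deprived of its leads. If $\cQ$ is unbalanced, set
\[
g:=\sharp\{v\in V\,;\,\mathbf n(v)>0\},\qquad \Gamma:=\sum_{v\in V}\log\frac{d(v)+\mathbf n(v)}{|d(v)-\mathbf n(v)|}=-\log|\det\sigma|.
\]
We have $cg\le\Gamma\le Cg$, with $c,C>0$ depending only on $D$ and $n_0$.

\begin{tcolorbox}[breakable, enhanced]
\begin{theoreme}\label{th:Sharp}
Let $\cQ$ be a finite graph satisfying \emph{\textbf{(Bounds)}} and \emph{\textbf{(Unbalanced)}}. There is a constant $C$, depending only on the constants in \emph{\textbf{(Bounds)}}, such that the following holds.

If $\chi\in C^2_c(\C)$ is supported in a disk of radius $r\geq 1$, then
\begin{equation}\label{eq:Smooth}
\Big|\sum_{z\in\Res(\cQ)}\chi(z)-\sum_{z\in\Res(\widetilde\cQ)}\chi(z)\Big|\le C r g\|\chi\|_{C^2}.
\end{equation}
For all $a<b$, we have
\begin{equation}\label{eq:SumRule}
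\Big|\sum_{z\in\Res(\cQ),\ a\le\Re z\le b}|\Im z|-\frac{b-a}{2\pi}\,\Gamma\Big|\le Cg.
\end{equation}
In particular, for every $\delta>0$, at most $C(1+b-a)g/\delta$ resonances satisfy $a\le\Re z\le b$ and $\Im z\le-\delta$.
\end{theoreme}
\end{tcolorbox}

When $g=o(|V_N|)$, (\ref{eq:Smooth}) gives back the main theorem of \cite{Ing}. By (\ref{eq:SumRule}), the order $g$ in (\ref{eq:Smooth}) is attained by every graph, once $r$ is a large enough constant. The order $g/\delta$ is attained too (Remark \ref{rem:Optimal}).

\begin{tcolorbox}[breakable, enhanced]
\begin{theoreme}\label{th:Counter}
There exist two sequences $(\cQ_m^+)$ and $(\cQ_m^-)$ of connected graphs with edges of length $1$, satisfying \emph{\textbf{(Bounds)}}, \emph{\textbf{(Unbalanced)}} and \emph{\textbf{(Reduced)}}, which have the same Benjamini-Schramm limit, and such that no subsequence of $(\mu_{\cQ_m^+}-\mu_{\cQ_m^-})$ tends vaguely to zero. Alternating them gives a Benjamini-Schramm convergent sequence whose empirical measures do not converge.

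For every $\varepsilon>0$, if \emph{\textbf{(Reduced)}} is not required, the graphs can be chosen to have at most $\varepsilon|V|$ leads.
\end{theoreme}
\end{tcolorbox}

\subsection{Results for almost all lengths}

\begin{tcolorbox}
\begin{hyp}[\textbf{Random}]
The data $(V,E,\mathbf n)$ are deterministic, and satisfy \emph{\textbf{(Unbalanced)}} or \emph{\textbf{(Reduced)}}. The lengths $(L_e)_{e\in E}$ are independent random variables in $[L_{min},L_{max}]$, with densities bounded by some $K\ge1$.
\end{hyp}
\end{tcolorbox}

The lengths need not be identically distributed. We denote by $\E$ the expectation with respect to them. The following theorem is our main result.

\begin{tcolorbox}[breakable, enhanced]
\begin{theoreme}\label{th:Random}
Let $(\cQ_N)$ be finite graphs with $|V_N|\ge N$, satisfying \emph{\textbf{(Bounds)}} and \emph{\textbf{(Random)}} with $K$ independent of $N$. Almost surely, the following holds: whenever a subsequence $(\cQ_{N_k})$ converges in the sense of Benjamini-Schramm to some $\PP$, the measures $\mu_{\cQ_{N_k}}$ converge vaguely to $\mu_\PP$.
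\end{theoreme}
\end{tcolorbox}

For $0<\varepsilon\le1$, let $\cQ^\varepsilon$ be the graph $\cQ$ with lengths $L_e+\varepsilon\omega_e$, where the $\omega_e$ are independent and uniform in $[0,1]$. If $(\cQ,b)$ has law $\PP$, we write $\PP_\varepsilon$ for the law of $(\cQ^\varepsilon,b)$.

\begin{tcolorbox}[breakable, enhanced]
\begin{theoreme}\label{th:Reg}
Let $(\cQ_N)$ be deterministic finite graphs with $|V_N|\ge N$, satisfying \emph{\textbf{(Bounds)}}, and either \emph{\textbf{(Unbalanced)}} or \emph{\textbf{(Reduced)}}. Suppose that $\cQ_N\to\PP$. Then, in the vague topology,
\begin{enumerate}
\item for each $\varepsilon\in(0,1]$, we almost surely have $\mu_{\cQ_N^\varepsilon}\to\mu_{\PP_\varepsilon}$ as $N\to\infty$;
\item we have $\mu_{\PP_\varepsilon}\to\mu_\PP$ as $\varepsilon\to0$.
\end{enumerate}
In particular, there are lengths $L'_N$ with $\max_e|L'_N(e)-L_N(e)|\to0$ for which the empirical measures converge to $\mu_\PP$.
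\end{theoreme}
\end{tcolorbox}

\begin{rem}
One cannot drop both \emph{\textbf{(Unbalanced)}} and \emph{\textbf{(Reduced)}}. For the example of \cite{Ing}, a path with one lead at each end, we have $F_\cQ\equiv1$ whatever the lengths. Long such paths have the same limits $\PP$ as closed paths, for which $\mu_\PP=\frac{1}{\pi}\dd x$ on $\R$.

Our proof uses the densities of the lengths in an essential way. It says nothing about equilateral graphs whose combinatorial structure is random.
\end{rem}

\section{Tools from linear algebra and potential theory}\label{sec:Tools}

\subsection{Regularised determinants}

If $M$ is a square matrix with singular values $s_1(M)\ge s_2(M)\ge\dots$, and if $t\ge0$, we set
\[
\Phi_t(M):=\frac12\log\det(M^*M+t^2)=\frac12\sum_j\log\big(s_j(M)^2+t^2\big).
\]
This quantity increases with $t$, and $\Phi_0(M)=\log|\det M|$. By the Cauchy-Binet formula, $\det(M^*M+t^2)$ is a sum of squared moduli of polynomials in the entries of $M$. Hence $\Phi_t(M)$ is subharmonic in any parameter on which $M$ depends holomorphically.

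If $M$ is invertible and $M'-M$ has rank at most $r$, then $M^{-1}M'$ has at most $r$ eigenvalues different from $1$, so that
\begin{equation}\label{eq:Rank0}
\Phi_0(M')-\Phi_0(M)\le r\log\big(1+\|M^{-1}\|\,\|M'-M\|\big).
\end{equation}
For $t>0$, the matrix $\mathcal M:=\left(\begin{smallmatrix}t&M\\-M^*&t\end{smallmatrix}\right)$ satisfies $\Phi_0(\mathcal M)=2\Phi_t(M)$ and $\|\mathcal M^{-1}\|\le1/t$. Applying (\ref{eq:Rank0}) to it gives, for any $M$,
\begin{equation}\label{eq:Rankt}
\Phi_t(M')-\Phi_t(M)\le r\log\big(1+\|M'-M\|/t\big).
\end{equation}

From now on, a vector $\xi\in\C^n$ is identified with the matrix $\diag(\xi)$. In the next lemma, the symmetry of $M$ is crucial.

\begin{tcolorbox}
\begin{lemme}\label{lem:Sym}
Let $M$ be a complex $n\times n$ matrix with $M^T=M$. Let $\xi_1,\dots,\xi_n$ be independent and uniform on the circle of centre $0$ and radius $\eta>0$. Then, for all $t>0$,
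\[
\Phi_t(M)\le\E_\xi\,\Phi_0(M+\xi)+\frac{nt}{\eta}.
\]
\end{lemme}
\end{tcolorbox}

\begin{proof}
Write $S=M+\xi$. Subharmonicity in each $\xi_v$ gives $\Phi_t(M)\le\E_\xi\Phi_t(S)$. Moreover, $\partial_t\Phi_t(S)=\sum_vx_v$, where $x_v:=[t(S^*S+t^2)^{-1}]_{vv}>0$. It is thus enough to show that $\E_\xi x_v\le1/\eta$ for all $t>0$. We have
\[
\begin{pmatrix}t&S\\-S^*&t\end{pmatrix}^{-1}=\begin{pmatrix}t(SS^*+t^2)^{-1}&-S(S^*S+t^2)^{-1}\\ (S^*S+t^2)^{-1}S^*&t(S^*S+t^2)^{-1}\end{pmatrix}.
\]
As $S$ is symmetric, $SS^*$ is the complex conjugate of $S^*S$. The $2\times2$ submatrix of the right-hand side with indices $v,n+v$ is therefore of the form $\left(\begin{smallmatrix}x_v&-y\\ \bar y&x_v\end{smallmatrix}\right)$. Its inverse is then of the form
\[
\begin{pmatrix}a&\xi_v+c\\-\overline{(\xi_v+c)}&a\end{pmatrix},\qquad a>0,\ c\in\C,
\]
and the Schur complement formula shows that $a$ and $c$ do not depend on $\xi_v$. Thus $x_v=a/(a^2+|\xi_v+c|^2)$, and its average over $\xi_v$ is
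\[
\frac{a}{\sqrt{a^2+(\eta-|c|)^2}\,\sqrt{a^2+(\eta+|c|)^2}}\le\frac1\eta.\qedhere
\]
\end{proof}

\subsection{Logarithmic potentials}

For a finite graph, we set $u^t_\cQ(z):=|B|^{-1}\Phi_t(T_\cQ(z))$ and $u_\cQ:=u_\cQ^0$, so that
\begin{equation}\label{eq:Riesz}
\mu_\cQ=\frac{|B|}{2\pi\cL(\cQ)}\Delta u_\cQ.
\end{equation}
Similarly, we set $u_\PP^t(z):=\frac12\int\log(s^2+t^2)\,\dd\nu_{\PP,z}(s)$.

We shall use the following consequence of \cite[Theorem 4.1.9]{Hor}. A sequence of subharmonic functions on $\C$ which is locally uniformly bounded above, and bounded below at one point, is relatively compact in $L^1_{loc}$. If it converges almost everywhere, it therefore converges in $L^1_{loc}$, and the Laplacians converge vaguely. This applies to all our potentials, since $\|T_\cQ(z)\|$ is locally bounded and $\|T_\cQ(i)^{-1}\|$ is bounded, uniformly in $\cQ$.

\begin{tcolorbox}
\begin{lemme}\label{lem:Potential}
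Suppose that $\cQ_N\to\PP$.
\begin{enumerate}
\item For $t>0$, we have $u^t_{\cQ_N}\to u^t_\PP$ locally uniformly. The function $u_\PP$ is subharmonic and almost everywhere finite, and $\limsup u_{\cQ_N}\le u_\PP$.
\item We have $u_{\cQ_N}(z)\to u_\PP(z)$ if $\Im z>0$. If the graphs are closed, this also holds for $\Im z<0$.
\item If $u_{\cQ_N}\to u_\PP$ almost everywhere in $\{\Im z<0\}$, then $\mu_{\cQ_N}\to\mu_\PP$ vaguely.
\end{enumerate}
\end{lemme}
\end{tcolorbox}

\begin{proof}
For each $k$, $\langle\delta_b,(T_\cQ(z)^*T_\cQ(z))^k\delta_b\rangle$ is a continuous function of the rooted graph. Hence the empirical distribution of the singular values of $T_{\cQ_N}(z)$ converges weakly to $\nu_{\PP,z}$, and $u^t_{\cQ_N}\to u^t_\PP$ pointwise. For fixed $t>0$, these functions are equicontinuous on compact sets, so the convergence is locally uniform and $u^t_\PP$ is continuous and subharmonic.

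If $\Im z>0$, the singular values are at least $1-e^{-L_{min}\Im z}$. If $\Im z<0$ and the graph is closed, $\sigma$ is unitary and they are at least $e^{L_{min}|\Im z|}-1$. This gives the second point.

As $t\downarrow0$, $u_\PP^t$ decreases to $u_\PP$, which is finite in the upper half-plane. So $u_\PP$ is subharmonic and locally integrable. Since $u_{\cQ_N}\le u^t_{\cQ_N}$, the first point follows. The third one follows from compactness, (\ref{eq:length}) and (\ref{eq:Riesz}).
\end{proof}

\subsection{Reduction to a symmetric matrix on the vertices}

Let $\Im z<0$, and put $q_e:=e^{-izL_e}$, so that $0<|q_e|<1$. We define
\begin{equation}\label{eq:DefA}
\mathsf m(q):=2(\Id+qJ)^{-1}-2\Id=\frac{2q}{1-q^2}\begin{pmatrix}q&-1\\-1&q\end{pmatrix},\qquad
A:=\diag(d-\mathbf n)+\sum_{e\in E}\mathsf m(q_e),
\end{equation}
where $\mathsf m(q_e)$ acts on the two endpoints of $e$. The matrix $A$ is complex symmetric.

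\begin{tcolorbox}
\begin{lemme}\label{lem:Vertex}
We have
\begin{equation}\label{eq:Ihara}
F_\cQ(z)=\frac{\det(-A)}{\det\Lambda}\prod_{e\in E}\big(1-e^{2izL_e}\big).
\end{equation}
If $A$ is invertible then, with $C$ depending only on $z$ and on \emph{\textbf{(Bounds)}},
\begin{equation}\label{eq:Transfer}
\Phi_t(T_\cQ(z))-\Phi_0(T_\cQ(z))\le C|B|t^2+C\big(\Phi_t(A)-\Phi_0(A)\big).
\end{equation}
\end{lemme}
\end{tcolorbox}

\begin{proof}
The matrix $W^{-1}$ acts as $q_eJ$ on the two bonds of $e$, so $A=2O^T(\Id+W^{-1})^{-1}O-\Lambda$. With $P_1=2O\Lambda^{-1}$ and $P_2=O^T(\Id+W^{-1})^{-1}$, we have
\[
T=(\Id-P_1P_2)(\Id+W),\qquad \Id-P_2P_1=-A\Lambda^{-1}.
\]
This gives (\ref{eq:Ihara}), as well as $T^{-1}=(\Id+W)^{-1}(\Id-2OA^{-1}P_2)$. Hence $s_j(T^{-1})\le C+Cs_j(A^{-1})$, where $s_j(A^{-1}):=0$ for $j>|V|$. Since
\[
\Phi_t(M)-\Phi_0(M)=\frac12\sum_j\log\big(1+t^2s_j(M^{-1})^2\big),
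\]
(\ref{eq:Transfer}) follows from the inequality $\log(1+x+Cx')\le x+C\log(1+x')$, valid for $x,x'\ge0$ and $C\ge1$.
\end{proof}

When all the lengths are $1$, let $\mathcal A$ be the adjacency matrix and let $w=e^{iz}$. Then (\ref{eq:Ihara}) becomes an identity of Ihara-Bass type:
\begin{equation}\label{eq:Equi}
F_\cQ(z)=\frac{(1-w^2)^{|E|-|V|}(2w)^{|V|}}{\det\Lambda}\det\big(\diag(d\cos z-i\mathbf n\sin z)-\mathcal A\big).
\end{equation}

\section{Proof of Theorem \ref{th:Sharp}}\label{sec:Sharp}

Write $z=x+iy$. Let $\widetilde\sigma$ be the matrix $\sigma$ of $\widetilde\cQ$, which is a unitary involution. With $D':=D+n_0$, we have $\|\sigma^{-1}\|\le D'$, and both $\sigma-\widetilde\sigma$ and $\sigma^{-1}-\widetilde\sigma$ have rank $g$. Set
\[
h(z):=\log\left|\frac{F_\cQ(z)}{F_{\widetilde\cQ}(z)}\right|+\Gamma\,\mathbf 1_{y<0},\qquad
\rho:=e^{-|y|L_{min}},\qquad \psi(y):=\log\Big(1+\frac{4D'\rho}{1-\rho}\Big).
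\]
The function $\psi$ decreases with $|y|$, and $(1+|y|)\psi(y)$ is integrable on $\R$. Let $y_0>0$ be defined by $D'e^{-y_0L_{min}}=1/2$.

\textbf{Step 1: Pointwise bounds.}
If $y>0$, then $\|W\|\le\rho$. Applying (\ref{eq:Rank0}) in both directions to $\Id-\sigma W$ and $\Id-\widetilde\sigma W$, we get $|h|\le g\psi(y)$.

If $y<0$, then $\|W^{-1}\|\le\rho$ and
\[
h=\Phi_0(\Id-\sigma^{-1}W^{-1})-\Phi_0(\Id-\widetilde\sigma W^{-1}).
\]
The two matrices differ by a matrix of rank $g$ and norm at most $2D'\rho$. The inverse of the second one has norm at most $(1-\rho)^{-1}$, so $h\le g\psi(y)$. If $y\le-y_0$, the inverse of the first one has norm at most $2$, so $|h|\le g\psi(y)$. In particular, there is no resonance with $y\le -y_0$.

\textbf{Step 2: Bounds on horizontal lines.}
We claim that, for all $y\ne0$ and all intervals $I$ of length $1$,
\begin{equation}\label{eq:Lines}
\int_I|h(x+iy)|\,\dd x\le Cg\psi(y).
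\end{equation}
Only the case $-y_0<y<0$ remains. The function $h$ is subharmonic in the lower half-plane, where $F_{\widetilde\cQ}$ does not vanish, and it is at most $g\psi(y)$ on and below the line $\R+iy$. Let $x_0$ be the centre of $I$, let $z_0=x_0-i(y_0+1)$, and let $P$ be the Poisson kernel at $z_0$ of the half-plane below $\R+iy$. The Poisson inequality gives
\[
\int_\R P(x)\big(g\psi(y)-h(x+iy)\big)\,\dd x\le g\psi(y)-h(z_0)\le2g\psi(y).
\]
The integrand is non-negative. The distance from $z_0$ to the line lies in $[1,y_0+1]$, so $P$ is bounded below on $I$ by a positive constant. This proves (\ref{eq:Lines}).

\textbf{Step 3: Choice of test functions.}
For $\chi\in C_c^2(\C)$, we have $\int_{y<0}\Delta\chi=\int_\R\partial_y\chi(x)\,\dd x$. Therefore,
\begin{equation}\label{eq:Green}
\sum_{\Res(\cQ)}\chi-\sum_{\Res(\widetilde\cQ)}\chi=-\frac\Gamma{2\pi}\int_\R\partial_y\chi(x)\,\dd x+\frac1{2\pi}\int_\C h\,\Delta\chi .
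\end{equation}
Together with (\ref{eq:Lines}), this gives (\ref{eq:Smooth}).

Now take $\chi=-y\,\phi(x)\phi_0(y/S)$, with $\phi,\phi_0\in C_c^\infty(\R)$ and $\phi_0=1$ on $[-1,1]$. This function vanishes on $\Res(\widetilde\cQ)\subset\R$. Letting $S\to\infty$ in (\ref{eq:Green}), which (\ref{eq:Lines}) allows by dominated convergence, we obtain
\[
\sum_{z\in\Res(\cQ)}|\Im z|\,\phi(\Re z)=\frac{\Gamma}{2\pi}\int_\R\phi-\frac1{2\pi}\int_\C y\,\phi''(x)\,h(x+iy)\,\dd x\dd y.
\]
Choose $0\le\phi_-\le\mathbf 1_{[a,b]}\le\phi_+$ such that $|\int\phi_\pm-(b-a)|\le2$, and such that $\phi_\pm''$ is bounded by an absolute constant and supported in two intervals of length $1$. (Take $\phi_-=0$ if $b-a<2$.) For these functions, the last integral is $O(g)$ by (\ref{eq:Lines}). This proves (\ref{eq:SumRule}), and the last statement of the theorem follows by Markov's inequality. \qed

\begin{rem}\label{rem:Optimal}
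Take a cycle with $g\ell$ edges of length $1$, where $g\ge3$, and attach a lead to every $\ell$-th vertex. By (\ref{eq:Equi}) and Remark \ref{rem:Subdiv}, $F_\cQ(z)$ is a constant multiple of
\[
\prod_{j=1}^g\big(w^2-4\cos(2\pi j/g)\,w+3\big),\qquad w=e^{i\ell z}.
\]
Each factor has a root with $|w|\ge\sqrt3$. For $\delta=\frac{\log3}{2\ell}$, there are thus at least $g\ell=\frac{\log3}{2}\cdot\frac g\delta$ resonances with $0\le\Re z<2\pi$ and $\Im z\le-\delta$.
\end{rem}

\section{Proof of Theorem \ref{th:Counter}}\label{sec:Counter}

\textbf{Step 1: A torus and a Klein bottle.}
Let $m\ge3$. The vertices of $\cQ_m^\pm$ are $a_{j,k}$ and $b_{j,k}$, for $0\le j<m$ and $k\in\Z/4\Z$. The edges, all of length $1$, are
\[
\{a_{j,k},a_{j+1,k}\},\qquad\{a_{j,k},b_{j,k}\},\qquad\{b_{j,k},a_{j+1,k+1}\},\qquad\text{where } a_{m,k}:=a_{0,\pm k}.
\]
Each $a_{j,k}$ has degree $4$ and receives five leads. Each $b_{j,k}$ has degree $2$ and receives one lead. Both graphs are connected, unbalanced and reduced, and have $24m$ bonds. They differ only by the gluing of the last layer to the first. Both sequences therefore converge to the same limit $\PP$, carried by the periodic graph in which $j$ ranges over $\Z$.

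\textbf{Step 2: The two determinants.}
Put
\[
\alpha=4\cos z-5i\sin z,\qquad \beta=2\cos z-i\sin z,\qquad c=\alpha\beta-2,\qquad c_\pm=\beta\pm i.
\]
The prefactor in (\ref{eq:Equi}) is the same for both graphs. After elimination of the vertices $b_{j,k}$, the determinant in (\ref{eq:Equi}) becomes
\[
\det\big(\beta(\alpha-\mathcal A_{aa})-\mathcal A_{ab}\mathcal A_{ba}\big)=\det(c-\mathcal H),
\]
where $\mathcal H$ acts on functions of the $a_{j,k}$, and is a sum of couplings between consecutive layers.

For $\omega^4=1$, let $f_{j,\omega}$ be the function equal to $\omega^k$ at $a_{j,k}$ and to zero on the other layers. Thus $f_{m,\omega}=f_{0,\omega^{\pm1}}$. For $0\le j<m$, the coupling between the layers $j$ and $j+1$ acts by
\[
f_{j+1,\omega}\longmapsto(\beta+\omega)f_{j,\omega},\qquad f_{j,\omega}\longmapsto(\beta+\omega^{-1})f_{j+1,\omega}.
\]
The modes $\omega=1$ and $\omega=-1$ contribute the same factor to both determinants. Let $P_m^\pm(z)$ be the factor coming from the modes $\omega=i$ and $\omega=-i$, so that $F_{\cQ_m^+}/F_{\cQ_m^-}=P_m^+/P_m^-$.

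In $\cQ_m^+$, these two modes give two mutually transposed circulant matrices, and
\[
|P_m^+|=\prod_{\zeta^m=1}|c_+-c\zeta+c_-\zeta^2|^2 .
\]
In $\cQ_m^-$, they join into a single cycle of length $2m$. The pair of off-diagonal entries is $(c_+,c_-)$ on $m$ links of this cycle, and $(c_-,c_+)$ on the $m$ others. Suppose that $c_+c_-\ne0$, and write $c_\pm=s\,r^{\pm1}$. The powers of $r$ cancel around the cycle, so a diagonal conjugation makes all the off-diagonal entries of the cycle equal to $s$. Hence
\[
|P_m^-|\le\big(|c|+2|c_+c_-|^{1/2}\big)^{2m},
\]
and this remains true when $c_+c_-=0$, by continuity.

\textbf{Step 3: The potentials differ.}
At $z_0=\frac\pi2-i\log3$, we have $\cos z_0=\frac{4i}{3}$ and $\sin z_0=\frac53$. This gives $\alpha=-3i$ and $\beta=i$, and so
\[
c=1,\qquad c_+=2i,\qquad c_-=0.
\]
In a small disk $\Omega$ around $z_0$, we thus have $|c_+|\ge\frac32$, $|c|+|c_-|\le\frac54$ and $|c|+2|c_+c_-|^{1/2}\le\frac54$. For $z\in\Omega$, the polynomial $c_+-c\zeta+c_-\zeta^2$ has no zero with $|\zeta|\le1$. By convergence of Riemann sums and the mean value property, $\frac1m\log|P_m^+|\to2\log|c_+|$. Therefore, outside a countable subset of $\Omega$,
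\begin{equation}\label{eq:Gap}
\liminf_{m\to\infty}\big(u_{\cQ_m^+}-u_{\cQ_m^-}\big)\ge\frac1{12}\log\frac65 .
\end{equation}

Suppose that $\mu_{\cQ_m^+}-\mu_{\cQ_m^-}\to0$ along a subsequence. After a further extraction, $u_{\cQ_m^+}-u_{\cQ_m^-}$ converges in $L^1_{loc}$ and almost everywhere. By (\ref{eq:Riesz}), the limit has zero Laplacian, so it coincides almost everywhere with a harmonic function on $\C$. This function vanishes in the upper half-plane by Lemma \ref{lem:Potential}, hence everywhere. This contradicts (\ref{eq:Gap}).

Finally, replace each edge by a path of $\ell$ edges of length $1$. The two sequences remain unbalanced and still have a common limit. By Remark \ref{rem:Subdiv}, their resonances are divided by $\ell$, so the conclusion persists. They have $24m$ leads and $8m+12m(\ell-1)$ vertices, and it suffices to take $\ell$ large. \qed

\section{Proof of Theorems \ref{th:Random} and \ref{th:Reg}}\label{sec:Random}

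Both theorems will be deduced from the following bound on the small singular values of $T_\cQ(z)$.

\begin{tcolorbox}
\begin{proposition}\label{prop:Wegner}
Let $\Im z<0$. There exist $C,\tau>0$, depending only on $z$ and on \emph{\textbf{(Bounds)}}, such that for every finite graph satisfying \emph{\textbf{(Random)}} and every $t\in(0,\frac12]$,
\[
\E\big[u^t_\cQ(z)-u_\cQ(z)\big]\le CKt^\tau .
\]
\end{proposition}
\end{tcolorbox}

Until the end of section \ref{sec:ProofWegner}, we fix $z$ with $\Im z=-y<0$. The letter $C$ denotes constants depending only on $z$ and on \textbf{(Bounds)}, which may change from line to line. We have
\[
e^{-2yL_{max}}\le|q_e|^2\le\kappa:=e^{-2yL_{min}}<1,
\]
and $|q_e|=e^{-yL_e}$ has a density bounded by $CK$.

We shall perturb the matrix $A$ of (\ref{eq:DefA}) on its diagonal. We call $\xi\in\C^V$ \emph{admissible} if each $v$ satisfies either $|\xi_v|\le\frac14$ or $|\xi_v-i|\le\frac14$. In the second case, we say that $v$ is \emph{pinned}.

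Fix an admissible $\xi$. Then $\det(A+\xi)$ is a rational function of the $q_e$. It is not identically zero, since it tends to $\prod_v(\xi_v-d(v)-\mathbf n(v))\ne0$ when all the $q_e$ tend to infinity. The $q_e$ being independent and without atoms, the symmetric matrix
\[
G:=(A+\xi)^{-1}
\]
exists almost surely.

\subsection{Averaging over one length}

\begin{tcolorbox}[breakable, enhanced]
\begin{lemme}\label{lem:Edge}
There exist random variables $X_e\ge1$ with $\E X_e^{1/2}\le CK$, and a random orientation of the edges, such that the following holds almost surely. Write $Y_v:=\sum_{e\ni v}X_e$, and let $j(v)$ be the number of edges oriented towards $v$.
\begin{enumerate}
\item If $e$ is oriented from $u$ to $v$, then
\begin{equation}\label{eq:Descent}
|G_{vv}-q_e^2G_{uu}|\le6X_e.
\end{equation}
\item If $v$ is pinned, or if $d(v)-\mathbf n(v)\ne2j(v)$, then
\begin{equation}\label{eq:Low}
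|G_{vv}|\le CY_v.
\end{equation}
\end{enumerate}
\end{lemme}
\end{tcolorbox}

\begin{proof}
Let $e=\{u,v\}$ and $q=q_e$. Let $G_e$ be the submatrix of $G$ indexed by $u$ and $v$, and consider the symmetric $2\times2$ matrices
\[
M:=(\Id+qJ)^{-1},\qquad H:=2MG_eM-M.
\]
Let $p(q')$ be $(1-q'^2)$ times the determinant of $A+\xi$ in which $q_e$ has been replaced by $q'$. The function $p$ does not depend on $L_e$. For $q'=q+h$, we have
\[
\mathsf m(q')-\mathsf m(q)=-2h(\Id+q'J)^{-1}JM.
\]
Since $\det(\Id+q'J)=1-q'^2$, it follows that
\begin{align*}
\frac{p(q+h)}{p(q)}&=\det(\Id+q'J)\,\det\big(\Id+(\mathsf m(q')-\mathsf m(q))G_e\big)\,\det M\\
&=\det\big((\Id+qJ+hJ-2hJMG_e)M\big)=\det(\Id-hJH).
\end{align*}
So $p$ is a non-zero polynomial of degree at most $2$, and the non-zero eigenvalues of $JH$ are the numbers $1/(\zeta-q)$, where $\zeta$ is a root of $p$.

Let $X_e$ be the maximum of $1$ and of the spectral radius of $JH$. The roots of $p$ are independent of $L_e$, and $|\zeta-q|\ge\big||\zeta|-|q|\big|$. Hence, for $\lambda\geq1$, the event $\{X_e>\lambda\}$ has probability at most $CK/\lambda$, so that $\E X_e^{1/2}\le CK$.

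The eigenvalues of $JH$ are $H_{uv}\pm\sqrt{H_{uu}H_{vv}}$. Therefore $|H_{uv}|\le X_e$ and $|H_{uu}H_{vv}|\le X_e^2$. Name the endpoints in such a way that $|H_{vv}|\le|H_{uu}|$, with a fixed rule in case of equality, and orient $e$ from $u$ to $v$. All the entries of $H$ other than $H_{uu}$ are then bounded by $X_e$. From $G_e=\frac12(\Id+qJ)H(\Id+qJ)+\frac12(\Id+qJ)$, we get
\begin{equation}\label{eq:RankOne}
G_e=\frac{H_{uu}}2\begin{pmatrix}1&q\\q&q^2\end{pmatrix}+\big(\text{a matrix with entries bounded by }3X_e\big).
\end{equation}
This gives (\ref{eq:Descent}). It also gives
\begin{align*}
(\mathsf m(q)G_e)_{uu}&=\frac{2q}{1-q^2}(qG_{uu}-G_{uv})=O(X_e),\\
(\mathsf m(q)G_e)_{vv}&=\frac{2q}{1-q^2}(qG_{vv}-G_{uv})=-2G_{vv}+O(X_e).
\end{align*}
Now let $v$ be any vertex. Inserting these two estimates in the identity $((A+\xi)G)_{vv}=1$, we obtain
\[
\big|d(v)-\mathbf n(v)-2j(v)+\xi_v\big|\,|G_{vv}|\le CY_v.
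\]
If $v$ is pinned, the imaginary part of $d(v)-\mathbf n(v)-2j(v)+\xi_v$ is at least $\frac34$. If $d(v)-\mathbf n(v)\neq2j(v)$, its real part has modulus at least $\frac34$. This proves (\ref{eq:Low}).
\end{proof}

As $|q_e|$ is bounded below, (\ref{eq:Descent}) gives $|G_{uu}|\le C(|G_{vv}|+X_e)$ for any edge $e=\{u,v\}$, whatever its orientation. So, if $\gamma$ is a path with $k$ edges joining $u$ to $v$, then
\begin{equation}\label{eq:Harnack}
|G_{uu}|\le C^k\Big(|G_{vv}|+\sum_{e\in\gamma}X_e\Big).
\end{equation}

\subsection{Fractional moments when a sparse set is pinned}

Set $\theta:=\max(\frac12,\kappa^{1/4})<1$. For an integer $R\ge1$, let $\cB_R(u)$ be the set of vertices at combinatorial distance at most $R$ from $u$. We say that $u$ is \emph{$R$-thick} if $|\cB_R(u)|>\frac14\theta^{-R}$, and \emph{$R$-thin} otherwise.

Fix a maximal set $Z_R$ of $R$-thick vertices whose balls of radius $R$ are pairwise disjoint. This set is deterministic, and it is empty for $R$ large enough. Every $R$-thick vertex is at distance at most $2R$ from $Z_R$, and
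\begin{equation}\label{eq:Sparse}
|Z_R|\le4\theta^R|V|.
\end{equation}

\begin{tcolorbox}
\begin{lemme}\label{lem:Moment}
If $\xi$ is admissible and all the vertices of $Z_R$ are pinned, then
\[
\max_{u\in V}\E|G_{uu}|^{1/4}\le C^RK.
\]
\end{lemme}
\end{tcolorbox}

\begin{proof}
\textbf{Step 1: Thick vertices.}
If $u$ is $R$-thick, join it to a pinned vertex $v$ by a path with at most $2R$ edges. Then (\ref{eq:Harnack}) and (\ref{eq:Low}) give $\E|G_{uu}|^{1/4}\le C^RK$.

\textbf{Step 2: Thin vertices, under (Unbalanced).}
If $j(v)=0$, then (\ref{eq:Low}) applies, because $d(v)\ne\mathbf n(v)$. Otherwise, (\ref{eq:Descent}) applies to an edge oriented towards $v$. In both cases,
\begin{equation}\label{eq:Contract}
|G_{vv}|\le CY_v+\kappa\max_{v'\sim v}|G_{v'v'}|.
\end{equation}
Using this at a vertex where $|G_{vv}|$ is maximal, we see that $\max_v|G_{vv}|\le C\max_vY_v$. Hence $S:=\max_v\E|G_{vv}|^{1/4}$ is finite. Iterating (\ref{eq:Contract}) $R$ times gives
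\[
|G_{uu}|\le C\max_{v\in\cB_R(u)}Y_v+\kappa^R\max_{v\in\cB_R(u)}|G_{vv}|.
\]
If $u$ is $R$-thin, we deduce that
\[
\E|G_{uu}|^{1/4}\le|\cB_R(u)|\,\big(CK+\kappa^{R/4}S\big)\le C\theta^{-R}K+\frac S4 .
\]
Along with Step 1, this gives $S\le C^RK+S/4$, as required.

\textbf{Step 3: Thin vertices, under (Reduced).}
Let $u$ be $R$-thin, so that $|\cB_R(u)|<2^{R-1}$. We set
\[
Y:=\max_{v\in\cB_R(u)}Y_v,\qquad\lambda:=\frac1Y\min_{v\in\cB_R(u)}|G_{vv}|,\qquad
\Theta:=1+\sum_{\gamma\ne\gamma'}\frac1{|L(\gamma)-L(\gamma')|}.
\]
Here, $\gamma$ and $\gamma'$ range over the self-avoiding paths with $R$ edges starting from $u$, and $L(\gamma)$ is the metric length of $\gamma$. Two distinct such paths have distinct sets of edges, so $L(\gamma)-L(\gamma')$ has a density bounded by $K$. Hence $\E\,\Theta^{1/2}\le C^RK$. We also have $\E\, Y^{1/2}\le C^RK$.

We claim that
\begin{equation}\label{eq:Claim}
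\lambda\le CR\,\Theta.
\end{equation}
Since $\Theta\geq 1$, we may suppose that $\lambda$ exceeds a large constant. Then (\ref{eq:Low}) fails at each $v\in\cB_R(u)$, so that $d(v)-\mathbf n(v)=2j(v)$. The number of edges leaving such a vertex is
\[
d(v)-j(v)=j(v)+\mathbf n(v)=\frac{d(v)+\mathbf n(v)}2 .
\]
This integer is at least $1$. If $j(v)\ge1$, it is at least $2$: otherwise we would have $j(v)=1$, $\mathbf n(v)=0$ and $d(v)=2$, which \textbf{(Reduced)} forbids. There are thus at least $2^{R-1}$ oriented paths with $R$ edges starting from $u$. Two of them, say $\gamma\ne\gamma'$, must end at the same vertex.

If $e$ is oriented from $v$ to $v'$, with $v,v'\in\cB_R(u)$, then (\ref{eq:Descent}) gives, $\lambda$ being large,
\[
\big|\log|G_{v'v'}|-\log|G_{vv}|+2yL_e\big|\le\frac C\lambda\le yL_{min}.
\]
In particular, $|G_{vv}|$ decreases strictly along $\gamma$ and $\gamma'$, so these paths are self-avoiding. Summing the estimate along both of them, we get $2y|L(\gamma)-L(\gamma')|\le2CR/\lambda$. This proves (\ref{eq:Claim}).

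By (\ref{eq:Harnack}) and (\ref{eq:Claim}), we have $|G_{uu}|\le C^R(\lambda+1)Y\le C^R\Theta Y$. The Cauchy-Schwarz inequality then gives
\[
\E|G_{uu}|^{1/4}\le C^R\big(\E\,\Theta^{1/2}\big)^{1/2}\big(\E\, Y^{1/2}\big)^{1/2}\le C^RK.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:Wegner}}\label{sec:ProofWegner}

For $r\ge1$, set $Z_{\ge r}:=\bigcup_{r'\ge r}Z_{r'}$ and $A_r:=A+i\mathbf 1_{Z_{\ge r}}$. Thus $A_r=A$ for $r$ large. Let $R\ge1$ and $\eta\in(0,\frac14]$ be parameters. Let $(\xi'_v)_{v\in V}$ be independent, uniform on the circle of radius $\eta$, and independent of the lengths. Almost surely, we may write
\begin{equation}\label{eq:Four}
\begin{aligned}
\Phi_t(A)-\Phi_0(A)={}&\big[\Phi_t(A)-\Phi_t(A_R)\big]+\big[\Phi_t(A_R)-\E_{\xi'}\Phi_0(A_R+\xi')\big]\\
&+\big[\E_{\xi'}\Phi_0(A_R+\xi')-\Phi_0(A_R)\big]+\big[\Phi_0(A_R)-\Phi_0(A)\big].
\end{aligned}
\end{equation}
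By (\ref{eq:Rankt}) and (\ref{eq:Sparse}), the first bracket is at most $C\theta^R|V|\log(1+1/t)$. By Lemma \ref{lem:Sym}, the second one is at most $|V|t/\eta$.

For the last two brackets, we change one diagonal entry at a time. Adding $x$ to the entry $(v,v)$ of a matrix with inverse $G$ multiplies its determinant by $1+xG_{vv}$.

In the third bracket, each intermediate matrix is of the form $A+\xi$, where $\xi$ is admissible and $Z_R$ is pinned. We condition on $\xi'$, and use Lemma \ref{lem:Moment} along with the inequality $\log(1+x)\le4x^{1/4}$. This shows that the expectation of the third bracket is at most $|V|\eta^{1/4}C^RK$.

The fourth bracket is the finite sum $\sum_{r\ge R}\big(\Phi_0(A_r)-\Phi_0(A_{r+1})\big)$. To go from $A_{r+1}$ to $A_r$, we pin at most $|Z_r|$ new vertices, and $Z_{r+1}$ is pinned throughout. By Jensen's inequality and Lemma \ref{lem:Moment} at scale $r+1$, each step increases $\Phi_0$ in expectation by at most
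\[
\E\log(1+|G_{vv}|)\le4\log\big(1+\E|G_{vv}|^{1/4}\big)\le4\log(1+C^{r+1}K)\le CKr.
\]
The cost of a step is thus only linear in $r$, while the number of steps decays exponentially by (\ref{eq:Sparse}). The expectation of the fourth bracket is at most $CK|V|\sum_{r\ge R}r\theta^r\le CK|V|R\theta^R$.

All in all, there is a constant $C_1\ge2$ such that
\[
\frac1{|V|}\E\big[\Phi_t(A)-\Phi_0(A)\big]\le CK\Big(\theta^R\log(1+1/t)+\frac t\eta+\eta^{1/4}C_1^R+R\theta^R\Big).
\]
We take $\eta=\frac14t^{1/2}$ and $R=\big\lceil\frac{\log(1/t)}{16\log C_1}\big\rceil$. Then $\eta^{1/4}C_1^R\le C_1t^{1/16}$, and $\theta^R$ is bounded by a positive power of $t$. The right-hand side is thus at most $CKt^\tau$ for some $\tau\in(0,1)$. The proposition now follows from (\ref{eq:Transfer}), since $|V|\le|B|$. \qed

\subsection{Proof of Theorem \ref{th:Random}}

\textbf{Step 1: Concentration.}
Fix $z$ with $\Im z<0$, and $t\in(0,\frac12]$. In this step, constants may also depend on $K$ and $t$. Let $\E_e$ denote the average over $L_e$ alone. If $\Xi$ is an integrable function of the lengths, then
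\begin{equation}\label{eq:Conc}
\max_e\E|\Xi-\E_e\Xi|^4\le C\quad\Longrightarrow\quad\E|\Xi-\E\Xi|^4\le C'|E|^2 .
\end{equation}
Indeed, reveal the lengths one at a time. The martingale increments $\Delta_e$ are conditional expectations of $\Xi-\E_e\Xi$, so that $\E\Delta_e^4\le C$. We conclude by Burkholder's inequality $\E(\sum\Delta_e)^4\le C\,\E(\sum\Delta_e^2)^2$ \cite{Burk}.

The assumption in (\ref{eq:Conc}) holds for $\Xi=\Phi_t(T_\cQ(z))$ by (\ref{eq:Rankt}), since changing one length is a bounded perturbation of rank at most $2$.

Let us check that it holds for $\Xi=\log|F_\cQ(z)|$. The determinant $F_\cQ(z)$ is a polynomial in the variables $w_e=e^{izL_e}$, of degree at most $2$ in each of them, and with constant term $1$. The variable $|w_e|$ is bounded and has a bounded density. So the fourth moment of $\log\frac{|w_e-\zeta|}{1+|\zeta|}$ is bounded uniformly in $\zeta\in\C$. Let $P\neq0$ be a polynomial of degree at most $2$, and let $\|P\|$ be the largest modulus of its coefficients. Factorising $P$, we obtain
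\begin{equation}\label{eq:Poly}
\E_e\big|\log|P(w_e)|-\log\|P\|\big|^4\le C.
\end{equation}
In particular, $\E_e\log|P(w_e)|\ge\log|P(0)|-C$. Applying this to each variable in turn gives $\E\Xi\ge-C|E|$. As $\Xi$ is bounded above, it is integrable, and (\ref{eq:Poly}) gives $\E|\Xi-\E_e\Xi|^4\le C$.

Since $|B_N|\ge N$, the fourth centred moment of $u^t_{\cQ_N}(z)-u_{\cQ_N}(z)$ is thus $O(N^{-2})$. By the Borel-Cantelli lemma and Proposition \ref{prop:Wegner}, we almost surely have
\begin{equation}\label{eq:AS}
\limsup_{N\to\infty}\big(u^t_{\cQ_N}(z)-u_{\cQ_N}(z)\big)\le C(z)Kt^{\tau(z)},
\end{equation}
where $C(z)$ and $\tau(z)$ are the constants of that proposition.

\textbf{Step 2: Convergence of the potentials.}
By Fubini's theorem, there is an event of probability one on which (\ref{eq:AS}) holds for almost every $z$ in the lower half-plane, and for all $t\in\{\frac12,\frac13,\dots\}$. On this event, suppose that $\cQ_{N_k}\to\PP$. For such $z$ and $t$, Lemma \ref{lem:Potential} gives
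\[
u_\PP(z)\ge\limsup_ku_{\cQ_{N_k}}(z)\ge\liminf_ku_{\cQ_{N_k}}(z)\ge u^t_\PP(z)-C(z)Kt^{\tau(z)}.
\]
Letting $t\to0$, we see that $u_{\cQ_{N_k}}(z)\to u_\PP(z)$. The third point of Lemma \ref{lem:Potential} concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:Reg}}

The graphs $\cQ_N^\varepsilon$ satisfy \textbf{(Bounds)} with $L_{max}+1$ in place of $L_{max}$, and \textbf{(Random)} with $K=1/\varepsilon$.

\textbf{Step 1: Fixed $\varepsilon$.}
Let $\varphi$ be a continuous function of a rooted graph, depending only on a ball of fixed radius, and let $\Xi=\sum_{b\in B_N}\varphi(\cQ_N^\varepsilon,b)$. The map $(\cQ,b)\mapsto\E\varphi(\cQ^\varepsilon,b)$ is continuous, so $\E\Xi/|B_N|\to\int\varphi\,\dd\PP_\varepsilon$. Changing one length changes $\Xi$ by a bounded amount. By (\ref{eq:Conc}) and the Borel-Cantelli lemma, $\Xi/|B_N|$ has almost surely the same limit. Using a countable dense family of such functions, we see that $\cQ_N^\varepsilon\to\PP_\varepsilon$ almost surely. The first point thus follows from Theorem \ref{th:Random}.

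\textbf{Step 2: The limit $\varepsilon\to0$.}
It suffices to show that $u_{\PP_\varepsilon}\to u_\PP$ almost everywhere, since $\ell_{\PP_\varepsilon}=\ell_\PP+\varepsilon/2$. Fix $z\notin\R$ such that $u_\PP(z)>-\infty$, so that $\log s$ is integrable for $\nu:=\nu_{\PP,z}$.

We have $\|T_{\cQ_N^\varepsilon}(z)-T_{\cQ_N}(z)\|\le C_2\varepsilon$ for some $C_2=C_2(z)$. Hence each singular value moves by at most $C_2\varepsilon$. Letting $N\to\infty$, we get, for all $t>0$,
\begin{equation}\label{eq:Weyl}
\frac12\int\log\big((s-C_2\varepsilon)_+^2+t^2\big)\,\dd\nu(s)\le u^t_{\PP_\varepsilon}(z)\le\frac12\int\log\big((s+C_2\varepsilon)^2+t^2\big)\,\dd\nu(s).
\end{equation}
If $\Im z>0$, then $\nu$ is supported away from $0$, and we conclude by letting $t\to0$ and then $\varepsilon\to0$.

Suppose now that $\Im z<0$. The upper bound in (\ref{eq:Weyl}) gives $\limsup_{\varepsilon\to0}u_{\PP_\varepsilon}(z)\le u_\PP(z)$. For $0<t'<t\le\frac12$, bounded convergence and Proposition \ref{prop:Wegner} give
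\[
u^t_{\PP_\varepsilon}(z)-u^{t'}_{\PP_\varepsilon}(z)=\lim_{N\to\infty}\E\big[u^t_{\cQ_N^\varepsilon}(z)-u^{t'}_{\cQ_N^\varepsilon}(z)\big]\le\frac{Ct^\tau}\varepsilon ,
\]
with $C$ and $\tau$ independent of $\varepsilon$. We let $t'\to0$ and choose $t=\varepsilon^{2/\tau}$. For $\varepsilon$ small, we obtain
\[
u_{\PP_\varepsilon}(z)\ge\int f_\varepsilon\,\dd\nu-C\varepsilon,\qquad f_\varepsilon(s):=\frac12\log\big((s-C_2\varepsilon)_+^2+\varepsilon^{4/\tau}\big).
\]
For each $s>0$, we have $f_\varepsilon(s)\to\log s$. Moreover, $f_\varepsilon(s)\ge\log\frac s2$ if $s\ge2C_2\varepsilon$, while $f_\varepsilon(s)\ge\frac2\tau\log\varepsilon\ge\frac2\tau\log\frac s{2C_2}$ otherwise. So $|f_\varepsilon(s)|\le C(1+|\log s|)$, and dominated convergence gives $\liminf_{\varepsilon\to0}u_{\PP_\varepsilon}(z)\ge u_\PP(z)$. This proves the second point.

The last statement follows from the first two by a diagonal argument, since the vague topology on locally finite positive measures is metrisable. \qed

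\end{document}
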